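\documentclass[a4paper,12pt,3p]{elsarticle}

\usepackage{amssymb,amsthm,mathtools,enumerate}
\usepackage[colorlinks]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\Cone}{\mathcal{C}}
\renewcommand{\phi}{\varphi}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\let\le\leqslant
\let\ge\geqslant

\newtheorem{Th}{Theorem}
\newtheorem{Lm}{Lemma}
\newdefinition{Df}{Definition}
\newdefinition{Rm}{Remark}

\begin{document}

\begin{frontmatter}

\title{On the role of the norm in the de Branges axioms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a reproducing kernel Hilbert space of entire functions has the same elements as a de Branges space if and only if it is an ideal with respect to majorization in the upper half-plane. Thus the isometric axioms of de Branges can be replaced by two conditions that do not mention the norm. We also prove a quantitative version, in which an equality of norms is assumed only up to a constant factor.
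\end{abstract}

\end{frontmatter}

\section{Introduction}

De Branges spaces are the non-zero Hilbert spaces $\HH$ of entire functions that obey three axioms, which go back to \cite{dB59}:
\begin{enumerate}
    \item[(H1)] If $F \in \HH$ vanishes at $w \in \C\setminus\R$, then $F(z)(z - \bar{w})/(z - w)$ is an element of $\HH$ of norm $\|F\|$.
    \item[(H2)] All point evaluations $F \mapsto F(w)$, $w \in \C$, are bounded on $\HH$.
    \item[(H3)] If $F \in \HH$, then $F^*(z) = \overline{F(\bar{z})}$ is an element of $\HH$ of norm $\|F\|$.
\end{enumerate}
In this article we describe the spaces that satisfy these axioms after an equivalent renorming. In our description (H2) is the only condition that involves the norm.

\begin{Df}
    Let $E$ be an entire function with $|E^*| < |E|$ in the upper half-plane $\C^+$. By $H(E)$ we denote the space of entire functions $F$ for which $F/E$ and $F^*/E$ lie in the Hardy space $H^2(\C^+)$, normed by $\|F/E\|_{L^2(\R)}$.
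\end{Df}

\begin{Th}[de Branges, {\cite[Theorem 23]{dB68}}]\label{Axioms}
    The de Branges spaces are precisely the spaces $H(E)$, with equality of norms.
\end{Th}

The roles of (H2) and (H3) are known. Omitting (H3) only allows one to multiply the space by an entire function $U$ with $UU^* = 1$, see \cite[Problem 54]{dB68}. De Branges conjectured in \cite{dB63} that (H2) follows from (H1), and Bereza \cite{Bereza} recently showed that it does not.

What remains is the equality of norms. It is the source of the formula for the reproducing kernel on which the proof of Theorem \ref{Axioms} rests, and an arbitrarily small change of the inner product can destroy it. Yet de Branges spaces often appear with a different norm. Baranov, Belov and Borichev \cite{BBB} studied which radial Fock-type spaces are de Branges spaces up to equivalence of norms, and Baranov and Bommier-Hato \cite{BBH} showed that every de Branges space has an equivalent norm given by an area integral. A standard way to recognize such a space is to find a Riesz basis of reproducing kernels at real points (see \cite{BBB}), which amounts to exhibiting the de Branges norm. One cannot simply delete the equality of norms from the axioms, see paragraph \ref{Independence}. We replace (H1) and (H3) by properties of the following relation.

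\begin{Df}
    For entire functions $F$ and $G$ we write $F \prec G$ if $|F(z)| < |G(z)|$ and $|F(\bar z)| < |G(z)|$ for all $z \in \C^+$.
\end{Df}

Here is our main result. Its proof is completed in paragraph \ref{MainProofs}.

\begin{Th}\label{Main}
    A Hilbert space of entire functions $\HH$ satisfying (H2) coincides with a de Branges space as a set, and then with equivalence of norms, if and only if
    \begin{enumerate}
        \item[(M1)] $F \prec G$ and $G \in \HH$ imply $F \in \HH$;
        \item[(M2)] for any $F_1, F_2 \in \HH$ there exists $G \in \HH$ with $F_1 \prec G$ and $F_2 \prec G$.
    \end{enumerate}
\end{Th}

For example, a Fock-type space with a positive continuous weight that is symmetric in $\R$ always satisfies (H2) and (M1). Hence it is a de Branges space exactly when it satisfies (M2). Baranov and Woracek \cite{BW} used majorization to construct subspaces of a given de Branges space. In Theorem \ref{Main} no ambient space is given, and the difficulty is to produce the norm.

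There is also a quantitative form. Denote by (H1$^\circ$) and (H3$^\circ$) the axioms (H1) and (H3) without the equality of norms.

\begin{Df}
    Let $K \ge 1$. A norm on a linear space of entire functions is $K$-stable if, for all elements of the space,
    \[ |F_1|^2 + |F_2|^2 = |G_1|^2 + |G_2|^2 \text{ on } \R \quad \Longrightarrow \quad \|F_1\|^2 + \|F_2\|^2 \le K(\|G_1\|^2 + \|G_2\|^2). \]
\end{Df}

Any norm equivalent to that of $H(E)$ is $K$-stable for some $K$. The converse is true, with a uniform bound.

\begin{Th}\label{Stable}
    For every $K \ge 1$ there is a constant $M(K)$ with the following property. If a Hilbert space of entire functions $\HH \ne \{0\}$ satisfies (H1$^\circ$), (H2), (H3$^\circ$) and has a $K$-stable norm, then $\HH = H(E)$ as sets for some $E$ such that
    \[ \|F\|_\HH^2 \le \int_\R \Big|\frac{F(x)}{E(x)}\Big|^2 dx \le M(K) \|F\|_\HH^2, \qquad F \in \HH. \]
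\end{Th}

Both theorems are derived from a statement about the space $\PP_n$ of complex polynomials of degree at most $n$, proven in paragraph \ref{PolynomialNorm}. Its content is that the constant does not depend on $n$.

\begin{Th}\label{Polynomials}
    For every $K$-stable Hilbert norm on $\PP_n$ there exists a linear functional $\ell$ on $\PP_{2n}$ such that
    \[ \|F\|^2 \le \ell(FF^*) \le M(K)\|F\|^2, \qquad F \in \PP_n. \]
\end{Th}

The model for these results is the classical fact that a Banach lattice isomorphic to a Hilbert space is lattice isomorphic to an $L^2$ space, see \cite{LT}. From that theory we take averaging over random signs, and we absorb error terms in the manner of Bourgain's work on the disc algebra \cite{Bourgain}. However, a polynomial cannot be multiplied by a cut-off function, or by an outer function, without leaving $\PP_n$. The errors have to be majorized by non-negative polynomials of the same degree. The cost of doing so is not controlled by an $L^1$ norm: in the setting of model spaces such control holds only for one-component inner functions, by \cite{BBK} and the recent papers \cite{Looi, Ma}. The main new step is Lemma \ref{Majorant}, a quadratic estimate of this cost that needs no geometric assumptions.

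\begin{Rm}
    Both (M2) and stability involve pairs of functions. We do not know whether single functions would suffice.
\end{Rm}

\section{Proofs}

\subsection{Preliminaries}

If $\HH$ satisfies (H2), then by the Banach--Steinhaus theorem convergence in $\HH$ implies locally uniform convergence. Such a space is separable, since the reproducing kernels at a countable dense set of points are complete. By the closed graph theorem, two such spaces with the same elements have equivalent norms.

Besides Theorem \ref{Axioms} and the standard facts of the theory of Hardy spaces, we use two results. The first is a special case of the ordering theorem \cite[Theorem 35]{dB68}.

\begin{Th}[de Branges]\label{Ordering}
    Let $X_1$, $X_2$ be non-zero closed subspaces of a de Branges space that satisfy (H1$^\circ$) and (H3$^\circ$). If at every real point the least order of vanishing of elements of $X_1$ is the same as for $X_2$, then $X_1 \subseteq X_2$ or $X_2 \subseteq X_1$.
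\end{Th}

The second is the smooth form of Carleson's contour construction \cite[Chapter VIII, Theorem 5.1]{Garnett}. For an interval $I \subseteq \R$ let $Q(I) = I \times (0, |I|]$, and let $m_2$ denote the area measure.

\begin{Th}[Carleson]\label{Contour}
    There are absolute constants $\varepsilon, A > 0$ with the following property. For every analytic function $\Theta$ in $\C^+$ with $|\Theta| \le 1$ there exists $\psi \in C^\infty(\C^+)$ such that $\psi = 0$ where $|\Theta| < \varepsilon$, $\psi = 1$ where $|\Theta| \ge 1/4$, and $\int_{Q(I)} |\bar\partial \psi|\, dm_2 \le A|I|$ for every interval $I$.
\end{Th}

Let $\Cone \subseteq \PP_{2n}$ be the cone of polynomials that are non-negative on $\R$. Each of them has the form $RR^*$ with $R \in \PP_n$. Within the real polynomials, the interior of $\Cone$ consists of the strictly positive polynomials of degree exactly $2n$. We call a linear functional on $\PP_{2n}$ positive if it is non-negative on $\Cone$.

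\subsection{Construction of polynomial majorants}

Throughout this paragraph $\ell$ is a positive functional and $t$ is an interior point of $\Cone$. Write $t = EE^*$, where the polynomial $E$ has all its $n$ zeros in the open lower half-plane. Then $\Theta = E^*/E$ is a finite Blaschke product, and $\{|\Theta| \le 1/4\}$ is a compact subset of $\C^+$.

\begin{Df}
    For $w, \zeta \in \C^+$ put
    \[ \lambda(w) = \inf\{\ell(FF^*) \mid F \in \PP_n,\ F(w) = E(w)\}, \qquad \rho(w, \zeta) = \frac{\Im w \, \Im \zeta}{|w - \bar\zeta|^2}. \]
\end{Df}

Thus $\lambda$ is a normalized Christoffel function, and $\lambda \le \ell(t)$. We show that a bound of this order holds even for the sum of its values along a Carleson sequence. The idea of damping each peak function by factors attached to the lower points comes from Jones' interpolation formula \cite{Jones}. Here all the factors have to be built from a fixed supply of $n$ zeros.

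\begin{Lm}\label{Sum}
    Let $w_j = x_j + iy_j$ be finitely many points of $\C^+$ such that $|\Theta(w_j)| \le 1/4$ and $\sum_k \rho(w_j, w_k) \le c_0$ for every $j$. Then $\sum_j \lambda(w_j) \le c_1 \ell(t)$, where $c_1$ depends only on $c_0$.
\end{Lm}

\begin{proof}
    Put $L = 2^9$, $\gamma = 2^{-10}L^{-4}$ and $D_j = \{\zeta \in \C^+ \mid |w_j - \bar\zeta| \le Ly_j\}$. The factor $b_\zeta(z) = (z - \zeta)/(z - \bar\zeta)$ satisfies $1 - |b_\zeta(z)|^2 = 4\rho(z, \zeta)$, so
    \begin{equation}\label{Green}
        2\rho(z, \zeta) \le \log\frac{1}{|b_\zeta(z)|} \le \frac{2\rho(z, \zeta)}{|b_\zeta(z)|^2}.
    \end{equation}

    \noindent\textbf{Choice of a Frostman shift:}

    For $|\beta| = 1/2$ let $E_\beta = E - \bar\beta E^*$. This polynomial has degree $n$, and $|E|/2 \le |E_\beta| \le 3|E|/2$ in $\C^+ \cup \R$. All sums over $\zeta$ below run over zeros of the Blaschke product $\Theta_\beta = E_\beta^*/E_\beta = (\Theta - \beta)/(1 - \bar\beta\Theta)$, counted with multiplicity. We have $2/7 \le |\Theta_\beta(w_j)| \le 2/3$. In particular $|b_\zeta(w_j)| \ge 2/7$ for every zero $\zeta$, and \eqref{Green} gives
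    \begin{equation}\label{Total}
        2^{-6} \le \sum_\zeta \rho(w_j, \zeta) \le 1.
    \end{equation}
    For any $z \in \C^+$ the mean of $-\log|\Theta_\beta(z)|$ over the circle $|\beta| = 1/2$ equals $-\log\max(|\Theta(z)|, 1/2)$. Hence the mean of $\sum_\zeta \rho(z, \zeta)$ is less than $1/2$. Take $z = x_j + iLy_j$. If $\zeta \notin D_j$, then $|z - \bar\zeta| \le 2|w_j - \bar\zeta|$, so $\rho(w_j, \zeta) \le 4\rho(z, \zeta)/L$. Therefore the mean of $\sum_{\zeta \notin D_j} \rho(w_j, \zeta)$ is at most $2^{-8}$.

    Call $j$ good for $\beta$ if the last sum is at most $2^{-7}$. Every $j$ is good on at least half of the circle. So we can fix $\beta$ for which the good indices contribute at least half of $\sum_j \lambda(w_j)$, and discard the other indices. For $\zeta \in D_j$ we have $L^{-2}\Im\zeta \le y_j\rho(w_j, \zeta) \le \Im\zeta$, and \eqref{Total} yields
    \begin{equation}\label{Mass}
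        2^{-7} y_j \le \sum_{\zeta \in D_j} \Im\zeta \le L^2 y_j.
    \end{equation}

    \noindent\textbf{Distribution of the zeros:}

    Split the indices into $\lceil c_0/\gamma \rceil$ classes so as to minimize the sum of $\rho(w_j, w_k)$ over all pairs $j \ne k$ that lie in the same class. Moving one index to another class cannot decrease this sum, so within each class
    \begin{equation}\label{Sparse}
        \sum_{k \ne j} \rho(w_j, w_k) \le \gamma \quad \text{for every } j.
    \end{equation}
    It suffices to treat one class. Enumerate it so that $y_1 \ge y_2 \ge \dots$, and let $Z_j$ consist of the zeros in $D_j \setminus \bigcup_{k > j} D_k$. The sets $Z_j$ are disjoint. If $k > j$ and $D_k$ meets $D_j$, then $|w_j - \bar w_k| \le 2Ly_j$, so $y_k \le 4L^2 y_j\rho(w_j, w_k)$. By \eqref{Mass} and \eqref{Sparse},
    \[ \sum_{\zeta \in Z_j} \Im\zeta \ge 2^{-7}y_j - 4L^4\gamma y_j = 2^{-8}y_j. \]
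    Consequently, by \eqref{Green}, the product $B_j = \prod_{\zeta \in Z_j} b_\zeta$ satisfies
    \begin{equation}\label{Own}
        |B_j(w_j)| \le \exp(-2^{-7}L^{-2}).
    \end{equation}

    Now let $k > j$ and $d = |w_j - \bar w_k|$. Then $y_k^2/d^2 \le \rho(w_j, w_k) \le \gamma$. For $\zeta \in Z_k$ we get $|w_j - \bar\zeta| \ge d - Ly_k \ge d/2$. Hence, by \eqref{Mass},
    \begin{gather*}
        |1 - B_k(w_j)| \le \sum_{\zeta \in Z_k} \frac{2\Im\zeta}{|w_j - \bar\zeta|} \le \frac{4L^2y_k}{d}, \\
        1 - |B_k(w_j)|^2 \le \sum_{\zeta \in Z_k} 4\rho(w_j, \zeta) \le 16L^2\rho(w_j, w_k).
    \end{gather*}
    By the parallelogram identity,
    \begin{equation}\label{Others}
        \Big|\frac{1 + B_k(w_j)}{2}\Big|^2 = 1 - \frac{1 - |B_k(w_j)|^2}{2} - \frac{|1 - B_k(w_j)|^2}{4} \ge 1 - 12L^4\rho(w_j, w_k).
    \end{equation}

    \noindent\textbf{The peak polynomials:}

    Put
    \[ \phi_j = \frac{1 - B_j}{2} \prod_{k > j} \frac{1 + B_k}{2}, \qquad F_j = \phi_j E_\beta. \]
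    Since the sets $Z_k$ are disjoint, $F_j \in \PP_n$. On $\R$ we have $|1 - B_j|^2/4 = 1 - |1 + B_j|^2/4$, so the sum $\sum_j |\phi_j|^2$ telescopes and is at most $1$. Thus $\sum_j |F_j|^2 \le 9t/4$ on $\R$, and $\sum_j \ell(F_jF_j^*) \le 9\ell(t)/4$.

    On the other hand $12L^4\gamma < 1/2$, so \eqref{Sparse}, \eqref{Own} and \eqref{Others} show that $|F_j(w_j)| \ge \delta|E(w_j)|$ with an absolute constant $\delta > 0$. Hence $\lambda(w_j) \le \delta^{-2}\ell(F_jF_j^*)$, and summation finishes the proof.
\end{proof}

\begin{Lm}\label{Integral}
    Let $\psi$ be given by Theorem \ref{Contour}, and let $d\tau = |\bar\partial\psi|\,dm_2$. Then, with an absolute constant $c_2$,
    \[ \int \frac{\lambda(z)}{\Im z}\, d\tau(z) \le c_2\ell(t). \]
\end{Lm}

\begin{proof}
    For a half-open dyadic interval $I$ let $T(I) = I \times (|I|/2, |I|]$ and $p_I = \tau(T(I))/(A|I|)$. Only finitely many $p_I$ are non-zero, and $\sum_{I \subseteq J} p_I|I| \le |J|$ for every dyadic $J$. In particular $p_I \le 1$. If $p_I > 0$, pick a point $w_I$ of $T(I) \cap \{|\Theta| \le 1/4\}$ at which $\lambda$ is at least half of its supremum over this set. The integral does not exceed $4A\sum_I p_I\lambda(w_I)$.

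    Put $S_I = \sum_{J \supsetneq I} p_J$. For $\theta \in [0, 1)$ let $\mathcal{D}_\theta$ be the family of those $I$ for which $[S_I, S_I + p_I)$ meets $\theta + \Z$. Then
    \[ \sum_I p_I\lambda(w_I) = \int_0^1 \sum_{I \in \mathcal{D}_\theta} \lambda(w_I)\, d\theta. \]
    Fix a dyadic $J$ and $x \in J$. The segments $[S_I, S_I + p_I)$ with $x \in I \subseteq J$ are disjoint and fill a segment. So at most $1 + \sum_{x \in I \subseteq J} p_I$ of these intervals $I$ belong to $\mathcal{D}_\theta$. Integration in $x$ gives $\sum_{I \in \mathcal{D}_\theta,\, I \subseteq J} |I| \le 2|J|$.

    Thus the masses $\Im w_I$ at the points $w_I$, $I \in \mathcal{D}_\theta$, form a Carleson measure with an absolute constant. Equivalently, $\sum_{I \in \mathcal{D}_\theta} \rho(z, w_I) \le c_0$ for all $z \in \C^+$ with an absolute $c_0$, see \cite[Chapter VI, Lemma 3.3]{Garnett}. It remains to apply Lemma \ref{Sum} for each $\theta$.
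\end{proof}

\begin{Df}
    For a real polynomial $s \in \PP_{2n}$ put
    \[ q(s) = \inf\{\ell(r) \mid r \in \Cone,\ r \ge s^2/t \text{ on } \R\}. \]
\end{Df}

We regard the quotients $r/t$, $r \in \PP_{2n}$, as continuous functions on $\widehat\R = \R \cup \{\infty\}$. In the next lemma it is essential that the measure does not depend on $s$.

\begin{Lm}\label{Majorant}
    There exists a positive measure $\mu$ on $\widehat\R$ of mass at most $c\,\ell(t)$, where $c \ge 1$ is an absolute constant, such that for every real $s \in \PP_{2n}$
    \[ q(s) \le \int (s/t)^2\, d\mu. \]
\end{Lm}

\begin{proof}
    Let $\mathcal{M}$ be the set of positive measures $\sigma$ on $\widehat\R$ with $\int (r/t)\, d\sigma = \ell(r)$ for all $r \in \PP_{2n}$. The functional $v \mapsto \inf\{\ell(r) \mid r \in \PP_{2n} \text{ real},\ r/t \ge v\}$ is finite and sublinear on the real continuous functions on $\widehat\R$, and every linear functional below it belongs to $\mathcal{M}$. By the Hahn--Banach theorem $\mathcal{M}$ is non-empty and
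    \[ q(s) = \max_{\sigma \in \mathcal{M}} \int v\, d\sigma, \qquad v = (s/t)^2. \]
    Fix $\sigma_0 \in \mathcal{M}$. For an arbitrary $\sigma \in \mathcal{M}$ put $\kappa = \sigma - \sigma_0$ and $C(z) = \int (x - z)^{-1} d\kappa(x)$, $z \in \C^+$, where the integrand is zero at $x = \infty$.

    Suppose that $\Theta(z) \ne 0$, $F \in \PP_n$ and $F(z) = E(z)$. Then $F(z)^2/t(z) = 1/\Theta(z)$. Therefore the function
    \[ x \mapsto \frac{1}{x - z}\Big(\frac{F(x)^2}{t(x)} - \frac{1}{\Theta(z)}\Big) \]
    has the form $r/t$ with $r \in \PP_{2n}$, and $\kappa$ annihilates it. It follows that
    \[ \Big|\frac{C(z)}{\Theta(z)}\Big| \le \frac{1}{\Im z}\int \frac{|F|^2}{t}\, d(\sigma + \sigma_0) = \frac{2\ell(FF^*)}{\Im z}. \]
    Minimizing over $F$, we obtain a bound that does not depend on $\sigma$:
    \begin{equation}\label{Cauchy}
        |C(z)| \le 2|\Theta(z)|\lambda(z)/\Im z.
    \end{equation}

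    The rational function $v$ equals $v(\infty) + v_+ + v_+^*$, where $v_+$ is the sum of its principal parts at the zeros of $\Theta$. The function $1 - \psi$ has compact support in $\C^+$ and equals $1$ near these zeros. By Stokes' formula,
    \[ v_+(x) = \frac{1}{\pi}\int \frac{v(z)}{x - z}\,\bar\partial\psi(z)\, dm_2(z), \qquad x \in \R. \]
    The measure $\kappa$ is real and annihilates the constants, so
    \[ \int v\, d\kappa = \frac{2}{\pi}\Re\int v\, C\, \bar\partial\psi\, dm_2. \]
    The function $\Theta^2v = s^2/E^4$ is bounded and analytic in $\C^+$. Hence $|\Theta(z)|^2|v(z)| \le \int v\, d\omega_z$, where $\omega_z$ is the harmonic measure on $\R$ at the point $z$. Since $|\Theta| \ge \varepsilon$ on the support of $\tau$, inequality \eqref{Cauchy} gives $\int v\, d\sigma \le \int v\, d\mu$ with
    \[ \mu = \sigma_0 + \frac{4}{\pi\varepsilon}\int \omega_z\, \frac{\lambda(z)}{\Im z}\, d\tau(z). \]
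    The mass of $\sigma_0$ is $\ell(t)$, and the mass of the second term is estimated by Lemma \ref{Integral}.
\end{proof}

\subsection{Construction of the norm on polynomials}\label{PolynomialNorm}

\begin{proof}[Proof of Theorem \ref{Polynomials}]
    Every element of $\Cone$ is a squared modulus on $\R$, so stability implies
    \begin{equation}\label{Monotone}
        |F|^2 \le |G_1|^2 + |G_2|^2 \text{ on } \R \quad \Longrightarrow \quad \|F\|^2 \le K(\|G_1\|^2 + \|G_2\|^2).
    \end{equation}
    For $t \in \Cone$ let $\nu^+(t)$ be the supremum and $\nu^-(t)$ the infimum of $\sum_j \|F_j\|^2$ over all finite representations $t = \sum_j F_jF_j^*$ with $F_j \in \PP_n$. Both are finite, because the norm is equivalent on $\PP_n$ to that of $L^2(0, 1)$. Both are positively homogeneous, $\nu^+$ is superadditive and $\nu^-$ is subadditive. We shall prove that $\nu^+ \le M(K)\nu^-$.

    First let $t = EE^*$ be an interior point of $\Cone$. The concave homogeneous function $\nu^+$ has a supporting linear functional $\ell$ at $t$, that is, $\nu^+ \le \ell$ on $\Cone$ and $\ell(t) = \nu^+(t)$. In particular $\ell$ is positive and $\|R\|^2 \le \ell(RR^*)$ for $R \in \PP_n$. Let $q$ and $\mu$ correspond to $\ell$ and $t$ as in Lemma \ref{Majorant}.

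    Take any representation $t = \sum_j F_jF_j^*$ and put $\Phi = \sum_j \pm F_j$, with independent symmetric random signs. Then
    \[ \EE\|\Phi\|^2 = \sum_j \|F_j\|^2, \qquad \EE|\Phi(x)|^2 = t(x), \qquad \EE|\Phi(x)|^4 \le 3t(x)^2, \quad x \in \R. \]

    \noindent\textbf{$\nu^+(t)$ is controlled by $\|E\|^2$:}

    Let $s = \Phi\Phi^*$. By Lemma \ref{Majorant}, $\EE q(s) \le 3c\nu^+(t)$. If $RR^* \ge s^2/t$ on $\R$, then $s \le \alpha t + RR^*/(4\alpha)$ on $\R$ for every $\alpha > 0$. Applying \eqref{Monotone} and minimizing over $R \in \PP_n$, we get
    \[ \|\Phi\|^2 \le K\alpha\|E\|^2 + \frac{K}{4\alpha}q(s). \]
    Choose $\alpha = 3cK/2$, take the expectation, and then the supremum over all representations of $t$. This gives $\nu^+(t) \le K\alpha\|E\|^2 + \nu^+(t)/2$, that is,
    \begin{equation}\label{Upper}
        \nu^+(t) \le 3cK^2\|E\|^2.
    \end{equation}

    \noindent\textbf{$\nu^+(t)$ is controlled by $\nu^-(t)$:}

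    Let $p$ be the least integer with $k = 2^p \ge 12c^2K^3$, and let $\Phi_1, \dots, \Phi_k$ be independent copies of $\Phi$. Merging the summands in pairs $p$ times and using \eqref{Monotone} each time, we find $T \in \PP_n$ with
    \[ TT^* = \frac{1}{k}\sum_{m = 1}^k \Phi_m\Phi_m^*, \qquad \|T\|^2 \le \frac{K^p}{k}\sum_{m = 1}^k \|\Phi_m\|^2. \]
    Now let $s = t - TT^*$. Then $\EE s^2 \le 2t^2/k$ on $\R$, so $\EE q(s) \le 2c\nu^+(t)/k$ by Lemma \ref{Majorant}. The inequality $2s \le t + s^2/t$ means that $t \le 2TT^* + s^2/t$. As before, \eqref{Monotone} gives
    \[ \|E\|^2 \le K(2\|T\|^2 + q(s)). \]
    Take the expectation, then the infimum over all representations of $t$, and substitute in \eqref{Upper}:
    \[ \nu^+(t) \le 6cK^{p + 3}\nu^-(t) + \frac{6c^2K^3}{k}\nu^+(t). \]
    Hence $\nu^+(t) \le M\nu^-(t)$ with $M = M(K) = 12cK^{p + 3}$.

    For an arbitrary $t \in \Cone$ pick an interior point $t_0$ and let $\delta \to 0$ in
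    \[ \nu^+(t) \le \nu^+(t + \delta t_0) \le M\nu^-(t) + M\delta\nu^-(t_0). \]

    \noindent\textbf{Choice of the functional:}

    For real $s \in \PP_{2n}$ put
    \[ h(s) = \inf\{M\nu^-(t_1) - \nu^+(t_2) \mid s = t_1 - t_2,\ t_1, t_2 \in \Cone\}. \]
    If $s = t_1 - t_2$ and $-s = t_3 - t_4$, then $t_1 + t_3 = t_2 + t_4$, so $M\nu^-(t_1) + M\nu^-(t_3) \ge \nu^+(t_2) + \nu^+(t_4)$. Hence $h$ is finite, and it is clearly sublinear. By the Hahn--Banach theorem there is a linear functional below $h$. On $\Cone$ it lies between $\nu^+$ and $M\nu^-$. Since $\nu^-(FF^*) \le \|F\|^2 \le \nu^+(FF^*)$, its complexification has the required property.
\end{proof}

\subsection{Construction of the de Branges space}

\begin{Df}
    For an entire function $W$ without zeros in $\C^+$ let $\mathcal{B}(W)$ be the Banach space of entire functions $F$ with finite norm $\sup_{\C^+} \max(|F|, |F^*|)/|W|$. We call $W$ admissible if $W^*/W$ is a Blaschke product. Unimodular constants count as Blaschke products.
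\end{Df}

\begin{Rm}\label{Frostman}
    If $W$ has no zeros in $\C^+$ and $|W^*| \le |W|$ there, then $W^*/W$ is inner. By Frostman's theorem $E = W - \bar\beta W^*$ is admissible for some $|\beta| < 1$, and $\mathcal{B}(E) = \mathcal{B}(W)$.
\end{Rm}

For admissible $E$ let $\mathcal{R}(E)$ be the set of entire functions of the form $Er$, where $r$ is a rational function without real poles and $r(\infty) = 0$. Note that $\mathcal{R}(E) \subseteq \mathcal{B}(E)$, since the poles of $r$ lie in the lower half-plane and the poles of $r^*$ are cancelled by zeros of $E^*/E$.

Suppose that $\HH$ satisfies (H2) and contains $E$ and $\mathcal{R}(E)$. We put $V(E) = \mathcal{R}(E)$ if $E$ lies in the closure of $\mathcal{R}(E)$, and $V(E) = \mathcal{R}(E) + \C E$ otherwise. In either case the functional $F \mapsto (F/E)(\infty)$ is bounded on $V(E)$, and the closure $X(E)$ of $V(E)$ in $\HH$ contains $E$.

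\begin{Lm}\label{Local}
    If the norm of $\HH$ is $K$-stable on $V(E)$, then $X(E)$ is a de Branges space with respect to a norm satisfying $\|F\|^2 \le \|F\|_0^2 \le M(K)\|F\|^2$. Moreover, $\mathcal{B}(E) \subseteq X(E)$.
\end{Lm}

\begin{proof}
    Let $\zeta_1, \zeta_2, \dots$ be the zeros of $\Theta = E^*/E$. Then $V(E)$ is the union of the finite or infinite increasing sequence of the spaces
    \[ V_n = \frac{E(z)}{(z - \bar\zeta_1)\cdots(z - \bar\zeta_n)}\,\PP_{n - d}, \qquad n \ge d, \]
    where $d = 1$ if $V(E) = \mathcal{R}(E)$ and $d = 0$ otherwise. By Theorem \ref{Polynomials} each $V_n$ has a Hilbert norm that obeys the required bounds and depends only on the modulus of a function on $\R$. Passing to the limit along a diagonal subsequence, we get a Hilbert norm $\|\cdot\|_0$ on $V(E)$ with the same two properties. Extend it to $X(E)$ by continuity. The axiom (H2) is inherited from $\HH$.

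    \noindent\textbf{$X(E)$ satisfies (H1):}

    Let $w \in \C\setminus\R$. Some element of $V(E)$ does not vanish at $w$. Hence every $F \in X(E)$ with $F(w) = 0$ is a limit of functions $F_k \in V(E)$ with $F_k(w) = 0$. Multiplication by $(z - \bar w)/(z - w)$ maps $\{G \in V(E) \mid G(w) = 0\}$ into $V(E)$ linearly and preserves $\|\cdot\|_0$. So the images of $F_k$ converge to an element of $X(E)$ of norm $\|F\|_0$. By (H2) this element is $F(z)(z - \bar w)/(z - w)$.

    \noindent\textbf{$X(E)$ satisfies (H3):}

    Let $F = Er \in V(E)$, and let $\Theta_n \to \Theta$ be the partial Blaschke products. For large $n$ the function $E\Theta_nr^*$ belongs to $V(E)$ and has the same modulus as $F$ on $\R$. These functions have norm $\|F\|_0$ and converge to $F^*$ pointwise in $\C^+$. Taking a weak limit, we see that $F^* \in X(E)$ and $\|F^*\|_0 \le \|F\|_0$. By density and (H2) the same holds for all $F \in X(E)$. Equality follows from $F^{**} = F$.

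    By Theorem \ref{Axioms}, $X(E) = H(E_1)$ for some $E_1$. Since $E \in H(E_1)$, the definition of $H(E_1)$ shows that $\mathcal{B}(E) \subseteq H(E_1)$.
\end{proof}

\begin{Lm}\label{Global}
    Let $\HH \ne \{0\}$ satisfy (H2) and the following conditions:
    \begin{enumerate}[(a)]
        \item every finite subset of $\HH$ lies in $\mathcal{B}(E)$ for some admissible $E \in \HH$;
        \item for every admissible $E \in \HH$ we have $\mathcal{R}(E) \subseteq \HH$, and the norm is $K$-stable on $V(E)$ for some $K$, which may depend on $E$.
    \end{enumerate}
    Then $\HH = X(E)$ for some admissible $E \in \HH$.
\end{Lm}

\begin{proof}
    Fix a non-zero $F_1 \in \HH$. By the Baire theorem there is $F_2 \in \HH$ whose order of vanishing at each of the countably many real zeros of $F_1$ is the least possible in $\HH$. Let $\mathcal{X}$ be the family of those spaces $X(E)$ that contain $F_1$ and $F_2$. By (a) and Lemma \ref{Local} the union of $\mathcal{X}$ is $\HH$.

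    Given $X(E')$ and $X(E'')$ in $\mathcal{X}$, choose an admissible $E \in \HH$ with $E', E'' \in \mathcal{B}(E)$. Then $V(E')$ and $V(E'')$ lie in $\mathcal{B}(E) \subseteq X(E)$, so $X(E')$ and $X(E'')$ are closed subspaces of the de Branges space $X(E)$. They satisfy (H1$^\circ$) and (H3$^\circ$), and at every real point they have the same least order of vanishing as $\HH$. By Theorem \ref{Ordering} the family $\mathcal{X}$ is totally ordered by inclusion.

    Since $\HH$ is separable, there are $X_1, X_2, \ldots \in \mathcal{X}$ with dense union. If some member of $\mathcal{X}$ contains all of them, it equals $\HH$. Otherwise every member of $\mathcal{X}$ is contained in some $X_k$. Then $\HH = \bigcup_k X_k$, and $\HH = X_k$ for some $k$ by the Baire theorem.
\end{proof}

\subsection{Proofs of the main results}\label{MainProofs}

To verify condition (a) for stable norms we use an extremal form of the Schur algorithm.

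\begin{Lm}\label{Root}
    Let $\HH$ satisfy the hypotheses of Theorem \ref{Stable}, and let $F_1, \dots, F_m \in \HH$, $F_1 \ne 0$. Then there exists $W \in \HH$ without zeros in $\C^+$ such that $|W|^2 = \sum_j |F_j|^2$ on $\R$ and $|W|^2 \ge \sum_j |F_j|^2$ in $\C^+$.
\end{Lm}

\begin{proof}
    By induction it suffices to consider $m = 2$. Let $\mathcal{S}$ be the set of pairs $(G_1, G_2) \in \HH \oplus \HH$ with $|G_1|^2 + |G_2|^2 \ge |F_1|^2 + |F_2|^2$ in $\C^+$ and with equality on $\R$. It is bounded by stability and weakly closed by (H2). Fix $w \in \C^+$ with $F_1(w) \ne 0$ and take a pair in $\mathcal{S}$ that maximizes $|G_1(w)|$.

    The set $\mathcal{S}$ is invariant under constant unitary matrices, so $G_2(w) = 0$ for every maximizing pair. It is also invariant under applying (H1$^\circ$) to either component at a zero in $\C^+$. If $G_2 \not\equiv 0$, we could remove its zero at $w$ in this way and obtain a maximizing pair with $G_2(w) \ne 0$. Hence $G_2 \equiv 0$. Finally, $G_1$ has no zeros in $\C^+$, since reflecting such a zero would increase $|G_1(w)|$. Put $W = G_1$.
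\end{proof}

\begin{proof}[Proof of Theorem \ref{Stable}]
    Given $F_1, \dots, F_m \in \HH$ with $F_1 \ne 0$, apply Lemma \ref{Root} to the functions $F_1, F_1^*, \dots, F_m, F_m^*$. The identity $WW^* = 2\sum_j F_jF_j^*$ holds on $\R$, hence everywhere. So in $\C^+$
    \[ |WW^*| \le \sum_j (|F_j|^2 + |F_j^*|^2) \le |W|^2, \]
    and condition (a) of Lemma \ref{Global} follows from Remark \ref{Frostman}.

    By (H1$^\circ$), $F(z)/(z - w)$ belongs to $\HH$ whenever $F \in \HH$ vanishes at a non-real point $w$. Expansion in partial fractions shows that $\mathcal{R}(E) \subseteq \HH$ for every admissible $E \in \HH$. Thus (b) holds with the given $K$, and Lemmas \ref{Global} and \ref{Local}, together with Theorem \ref{Axioms}, finish the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main}]
    The space $H(E)$ satisfies (M1) by its definition. Its norm is $1$-stable, so Lemma \ref{Root} applies to $F_0, F_1, F_1^*, F_2, F_2^*$, where $F_0$ is any non-zero element. Then (M2) holds with $G = 2W$.

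    Conversely, let $\HH$ satisfy (H2), (M1) and (M2). By (M2), $\HH \ne \{0\}$. If $W \in \HH$ has no zeros in $\C^+$, then $\mathcal{B}(W) \subseteq \HH$ by (M1), and this embedding is bounded by the closed graph theorem. In view of Lemma \ref{Local}, it suffices to check the conditions of Lemma \ref{Global}.

    \noindent\textbf{$\HH$ satisfies (a):}

    By repeated use of (M2), a given finite subset of $\HH$ lies in $\mathcal{B}(W)$ for some $W \in \HH$ without zeros in $\C^+$, and $W \prec W_1$ for some $W_1 \in \HH$. The function $W^*/W = (W^*/W_1)/(W/W_1)$ is of bounded type in $\C^+$, analytic on $\C^+ \cup \R$ and unimodular on $\R$. Hence $W^*/W = Be^{iaz}$ with a Blaschke product $B$ and a real number $a$.

    If $a \ge 0$, then $W^* \in \mathcal{B}(W) \subseteq \HH$, and we apply Remark \ref{Frostman}. If $a < 0$, put $E = We^{iaz/2}$. Then $E^*/E = B$, so $E$ is admissible, and $\mathcal{B}(W) \subseteq \mathcal{B}(E)$. Moreover,
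    \[ \frac{E^2}{W_1^2} = \frac{W}{W_1} \cdot \frac{W^*}{BW_1} \]
    is bounded in $\C^+$, because $B$ is the Blaschke factor of the bounded function $W^*/W_1$. Thus $E \in \mathcal{B}(W_1) \subseteq \HH$.

    \noindent\textbf{$\HH$ satisfies (b):}

    Let $E \in \HH$ be admissible. Then $\mathcal{R}(E) \subseteq \mathcal{B}(E) \subseteq \HH$. For $G \in V(E)$ the quotient $G/E$ can have poles only at the non-real zeros of $E$. Apply the maximum principle in a thin rectangle around $[-R, R]$ with no zeros of $E$ on its boundary. It shows that $G \mapsto G/E$ is a bounded map from $V(E)$ to $C[-R, R]$ for every $R > 0$. Recall that $G \mapsto (G/E)(\infty)$ is bounded as well.

    Suppose that the norm is not $K$-stable on $V(E)$ for any $K$. Then for every $n \ge 1$ there are $F_n, G_n, H_n \in V(E)$ with
    \[ |F_n| \le |G_n| + |H_n| \text{ on } \R, \qquad \|F_n\| = n, \]
    and with $\|G_n\| + \|H_n\|$ as small as we wish. We choose them inductively, together with numbers $1 = R_0 < R_1 < \dots$. Given $R_{n - 1}$, make $\|G_n\| + \|H_n\| \le 2^{-n}$ so small that $|G_n/E| + |H_n/E| < 2^{-n}$ on $[-R_{n - 1}, R_{n - 1}]$ and at $\infty$. Then take $R_n$ so large that the last inequality also holds for real $x$ with $|x| \ge R_n$.

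    Put $G = \sum_n G_n$ and $H = \sum_n H_n$. These series converge in $\HH$, hence pointwise. The sets $\{R_{n - 1} < |x| < R_n\}$ are disjoint, so for every $n$
    \[ |F_n| \le |G_n| + |H_n| \le |G| + |H| + |E| \quad \text{on } \R. \]
    By (M2) there is $W \in \HH$ with $G \prec W$, $H \prec W$ and $E \prec W$. Since $F_n \in \mathcal{B}(E) \subseteq \mathcal{B}(W)$, the functions $F_n/W$ and $F_n^*/W$ are bounded in $\C^+$. Their boundary values have modulus at most $3$ almost everywhere. Hence the sequence $\{F_n\}$ is bounded in $\mathcal{B}(W)$, and therefore in $\HH$. This contradicts $\|F_n\| = n$.
\end{proof}

\subsection{Independence of the hypotheses}\label{Independence}

None of the three conditions in Theorem \ref{Main} can be omitted.
\begin{itemize}
    \item The span of $e^{iz}$ and $e^{-iz}$ satisfies (H2) and (M2), but not (M1).
    \item The Fock space with the weight $e^{-|z|^2}$ satisfies (H2) and (M1). It violates (M2), since the ratio of its elements $e^{z^2/4}$ and $1$ is not of bounded type in $\C^+$.
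    \item The space $\mathcal{B}(e^{-iz})$ satisfies (M1) and (M2), and it can be given a Hilbert norm by means of a Hamel basis. It is not a de Branges space as a set, because its own norm is non-separable and makes the point evaluations bounded.
\end{itemize}

In Theorem \ref{Stable} the axiom (H2) cannot be omitted: the spaces constructed in \cite{Bereza} violate it, and they satisfy all the other hypotheses with $K = 1$. Stability cannot be omitted either. Consider the space of the functions
\[ F(z) = \int_{-1}^1 f(\xi)e^{iz\xi}\, d\xi, \qquad \|F\|^2 = \int_{-1}^1 |f(\xi)|^2|\xi|^{1/2}\, d\xi < +\infty. \]
It satisfies (H2) by the Cauchy--Schwarz inequality, and (H3) because the weight is even. If $F(w) = 0$, then $F(z)/(z - w)$ corresponds to the bounded function $-i\int_{-1}^\xi f(\eta)e^{iw(\eta - \xi)}\, d\eta$, so (H1$^\circ$) holds. However, the indicators of $[0, \delta]$ and $[1/2, 1/2 + \delta]$ give two functions with the same modulus on $\R$, and the ratio of their norms tends to zero as $\delta \to 0$. Hence this space does not coincide with any $H(E)$.

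\begin{thebibliography}{99}

\bibitem{BBB} A. Baranov, Yu. Belov, A. Borichev, Riesz bases of reproducing kernels in Fock type spaces and de Branges spaces, arXiv:1512.09001.

\bibitem{BBK} A. Baranov, R. Bessonov, V. Kapustin, Symbols of truncated Toeplitz operators, J. Funct. Anal. 261 (2011) 3437--3456.

\bibitem{BBH} A. Baranov, H. Bommier-Hato, De Branges spaces and Fock spaces, arXiv:1801.01345.

\bibitem{BW} A. Baranov, H. Woracek, Majorization in de Branges spaces I. Representability of subspaces, arXiv:0906.2939.

\bibitem{Bereza} I. Bereza, On a conjecture of de Branges, arXiv:2507.12576.

\bibitem{Bourgain} J. Bourgain, New Banach space properties of the disc algebra and $H^\infty$, Acta Math. 152 (1984) 1--48.

\bibitem{dB59} L. de Branges, Some Hilbert spaces of entire functions, Proc. Amer. Math. Soc. 10 (1959) 840--846.

\bibitem{dB63} L. de Branges, Some Hilbert spaces of analytic functions. I, Trans. Amer. Math. Soc. 106 (1963) 445--468.

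\bibitem{dB68} L. de Branges, Hilbert Spaces of Entire Functions, Prentice-Hall, Englewood Cliffs, NJ, 1968.

\bibitem{Garnett} J. B. Garnett, Bounded Analytic Functions, revised first edition, Springer, New York, 2007.

\bibitem{Jones} P. W. Jones, $L^\infty$ estimates for the $\bar\partial$ problem in a half-plane, Acta Math. 150 (1983) 137--152.

\bibitem{LT} J. Lindenstrauss, L. Tzafriri, Classical Banach Spaces II. Function Spaces, Springer, Berlin, 1979.

\bibitem{Looi} S. Looi, Bounded symbols and one-component geometry, arXiv:2610.31382.

\bibitem{Ma} P. Ma, Bounded symbols and one-component inner functions, arXiv:2610.28417.

\end{thebibliography}

\end{document}
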